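\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{Online versus Offline Adversaries without PCPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelman, Linder, and Raskhodnikova showed that a property can be testable with constantly many queries under online corruptions and yet need almost linearly many queries under offline erasures. Their proof applies a lifting lemma to a theorem of Ben-Eliezer, Fischer, Levi, and Rothblum, which rests on an iterated algebraic construction and on quasilinear PCPs of proximity. We give a short, elementary proof that uses none of these. A string in our property consists of copies of a message followed by copies of some sparse parities of that message, and the tester repeats a single five-query check. The proof also gives better bounds: $O(1/\eps)$ queries suffice online, while $\Omega(n)$ queries are necessary when a constant fraction of the input is erased offline. The same parities yield a self-contained proof of the randomness separation of Kelman et al.
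\end{abstract}

\section{Introduction}\label{sec:intro}

A property tester~\cite{RS96,GGR98} reads a few symbols of a long input and decides whether the input has a given property or is far from having it. An adversary can interfere with this task at two different times. In the \emph{offline} models, it erases~\cite{DRTV18} or corrupts~\cite{PRR06} part of the input before the tester starts. In the \emph{online} models of Kalemaj, Raskhodnikova, and Varma~\cite{KRV23}, it watches the tester and alters a few symbols after every query.

Kalemaj et al.\ found properties that are easy to test offline and impossible to test online, and asked whether online testing can ever be the cheaper of the two. The main theorem of Kelman, Linder, and Raskhodnikova~\cite{KLR24} says that it can, by a nearly linear factor. To our knowledge, theirs is the only previous proof. It has three layers:
\begin{enumerate}
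\item PCPs of proximity (PCPPs) with quasilinear length and constant query complexity~\cite{BS08,Din07};
\item a recursive construction from these PCPPs, univariate polynomials, and secret sharing, which separates standard testing from testing with offline erasures~\cite{BFLR20};
\item a lifting lemma, which protects a standard tester from an online adversary by means of a repetition test and plurality decoding~\cite{KLR24}.
\end{enumerate}
We replace all three layers with one direct construction. The strongest outside tool we use is Hoeffding's inequality.

\subsection{Our results}

In the informal statements below, $n$ is the input length and the proximity parameter $\eps$ is a small constant.

\subsubsection{Query complexity}

\begin{theorem}[Informal version of Theorem~\ref{thm:query}]
For every $t\geq 1$ and $\alpha\in(0,1)$, some property of binary strings is testable with $O(1)$ queries against $t$ online corruptions per query, but needs $\Omega(\alpha n/t)$ queries when an $\alpha$ fraction of the input is erased offline.
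\end{theorem}

This implies the theorem of~\cite{KLR24} in its whole range of parameters (Corollary~\ref{cor:klr}). For constant $t$ and $\alpha$, it raises the lower bound from nearly linear to linear (Corollary~\ref{cor:linear}).

We follow the plan of Fischer and Fortnow~\cite{FF06} and Dixit et al.~\cite{DRTV18}: attach a witness to a property that is hard to test, and let the offline adversary erase the witness. In earlier work, the witness is a PCPP. Our observation is that no PCPP is needed if the hard property is the \emph{image of a local map} $f$, that is, a map whose output bits each depend on $O(1)$ input bits. The witness for $y=f(w)$ is $w$ itself, unencoded. If $y$ is far from the image, then it is far from $f(w)$ for every $w$, and recomputing one random bit of $f(w)$ is likely to reveal this. Random parities of four bits give a local map whose image is hard to test.

As in~\cite{KLR24}, we use repetition to hide from the online adversary. However, since soundness holds for \emph{every} $w$, the copies of the witness need no separate test and no decoding. The tester reads each bit that it needs from a random copy.

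\subsubsection{Randomness complexity}

Kelman et al.\ also showed that online testers can need exponentially more random bits than offline testers. Removing the witness from our property gives this result as well.

\begin{theorem}[Informal version of Theorem~\ref{thm:rand}]
Some property is testable with $O(\sqrt n)$ queries both under offline erasures and under one online erasure per query. Offline, $O(\log n)$ random bits suffice. Online, $\Omega(\sqrt n)$ random bits are necessary.
\end{theorem}

Here we keep the seed elimination argument of~\cite{KLR24} and include its proof. What we avoid is their use of the support size lower bound of Valiant and Valiant~\cite{VV10} and of the reduction to sample-based testers~\cite{GR15}.

\subsection{Related work}

\paragraph{Offline versus standard testing}
Fischer and Fortnow~\cite{FF06} gave a constant-query testable property whose tolerant testers need $n^{\Omega(1)}$ queries, and Dixit et al.~\cite{DRTV18} extended this to offline erasures. Ben-Eliezer et al.~\cite{BFLR20} improved both bounds to $\Omega(n/\mathrm{poly}(\log^{(\ell)}n))$ for every fixed $\ell$, where $\log^{(\ell)}$ is the $\ell$-fold iterated logarithm. All of these bounds use PCPPs. We are not aware of an earlier constant-versus-linear separation.

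\paragraph{Hardness from sparse linear algebra}
Our Lemma~\ref{lem:hard} is essentially the lower bound of Bogdanov, Obata, and Trevisan~\cite{BOT02} for testing the satisfiability of sparse linear systems, with the left-hand side fixed. We claim no novelty for it, and we prove it in full. Counting arguments of this kind go back to Gallager~\cite{Gal63}. Related lower bounds appear in~\cite{BHR05,Fei25}.

\section{Preliminaries}

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$, use $\circ$ for concatenation, and let $w^r$ stand for $r$ consecutive copies of $w$. All logarithms written $\log$ are binary. Hoeffding's inequality~\cite{Hoe63} states that the average of $N$ independent $\zo$-valued random variables exceeds its mean by $\gamma$ or more with probability at most $e^{-2\gamma^2N}$. The same bound holds for deviations below the mean.

\paragraph{Property testing}
A \emph{property} is a set $\cP=\bigcup_n\cP_n$, where $\cP_n$ contains strings of length $n$. A string of length $n$ is \emph{$\eps$-far} from $\cP$ if it differs from each member of $\cP_n$ in at least $\eps n$ positions.

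\begin{definition}[Tester~\cite{RS96,GGR98}]
An \emph{$\eps$-tester} for $\cP$ receives $n$ and query access to a string $x$ of length $n$. With probability at least $\frac23$, it must accept if $x\in\cP$ and reject if $x$ is $\eps$-far from $\cP$. Its error is \emph{one-sided} if it never rejects an input that it should accept.
\end{definition}

\paragraph{Offline manipulations}
A string is \emph{$\alpha$-erased} if at most an $\alpha$ fraction of its positions hold the erasure symbol $\perp$. A \emph{completion} fills these positions with alphabet symbols.

\begin{definition}[Offline tester~\cite{DRTV18}, as formulated in~\cite{KLR24}]
An \emph{$\alpha$-offline-erasure-resilient $\eps$-tester} queries an $\alpha$-erased string. With probability at least $\frac23$, it must accept if some completion is in $\cP$ and reject if all completions are $\eps$-far from $\cP$.
\end{definition}

\paragraph{Online manipulations}
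An online adversary knows the input, the code of the tester, and the queries made so far. It does not know the tester's future coin tosses.

\begin{definition}[Online tester~\cite{KRV23}]
An $\eps$-tester is \emph{$t$-online-corruption-resilient} if it meets its guarantee for the original input against every adversary that overwrites up to $t$ positions after each query is answered. It is \emph{$t$-online-erasure-resilient} if it does so against every adversary that instead replaces up to $t$ symbols with $\perp$. The case $t=0$ is standard testing.
\end{definition}

\section{Query complexity separation}\label{sec:query}

We state the separation in terms of the length $k$ of the witness and the number $r$ of its copies.

\begin{theorem}[Query complexity separation]\label{thm:query}
Let $k=k(n)\geq0$ and $r=r(n)\in[n]$ be integers with $34kr\leq n$. There is a property $\cP\subseteq\zo^*$ for which the following hold at every input length $n$.
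\begin{enumerate}
\item For all $\eps\in(0,1)$ and $t\leq\eps^2r/1350$, the property $\cP$ has a $t$-online-corruption-resilient $\eps$-tester that makes at most $15/\eps$ queries.
\item For all $\eps\leq\frac18$ and $\alpha\geq kr/n$, every $\alpha$-offline-erasure-resilient $\eps$-tester for $\cP$ makes more than $k/350$ queries.
\end{enumerate}
\end{theorem}

The next corollary is the main theorem of~\cite[Section~3]{KLR24}, with explicit constants. The original has $O(\ell)$ in place of the exponents $11$ and $4$, a constant $\eps_1(\ell)$ in place of $\frac18$, and an unspecified polynomial in place of the square.

\begin{corollary}\label{cor:klr}
For every $\ell\in\N$ and $r=r(n)<n$, there is a property $\cP\subseteq\zo^*$ such that:
\begin{enumerate}
\item For all $\eps\in(0,1)$ and $t\leq(\frac\eps2)^{11}r$, it has a $t$-online-corruption-resilient $\eps$-tester that makes at most $(\frac2\eps)^4$ queries.
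\item For all $\eps\leq\frac18$ and $\alpha=\Omega\big(1/\log^{(\ell)}(n/r)\big)$, its $\alpha$-offline-erasure-resilient $\eps$-testers need $\Omega\Big(\frac{n}{r\,(\log^{(\ell)}(n/r))^2}\Big)$ queries.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $L=\log^{(\ell)}(n/r)$, taken to be $1$ if it is smaller or undefined. Apply Theorem~\ref{thm:query} with $k=\lfloor n/(34rL^2)\rfloor$. Item~1 is immediate. For Item~2, suppose $\alpha\geq c/L$ for a constant $c>0$. Once $n/r$ exceeds a constant depending on $c$ and $\ell$, we have $\alpha\geq 1/(34L^2)\geq kr/n$ and $k\geq n/(68rL^2)$, as needed. For smaller $n/r$, the claim says only that a tester must make a query. This holds because $\cP_n$ is nonempty and some string is $\frac18$-far from it; otherwise Item~2 of the theorem would fail.
\end{proof}

Choosing $r=\lceil1350t/\eps^2\rceil$ and $k=\lfloor\min\{\alpha,\frac1{34}\}\cdot n/r\rfloor$ instead gives the largest possible gap.

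\begin{corollary}\label{cor:linear}
For all constants $t\in\N$, $\alpha\in(0,1)$, and $\eps\in(0,\frac18]$, some property is $\eps$-testable with $O(1)$ queries against $t$ online corruptions per query, while its $\alpha$-offline-erasure-resilient $\eps$-testers need $\Omega(n)$ queries.
\end{corollary}

The proof of Theorem~\ref{thm:query} uses one lemma, which we prove in Section~\ref{sec:lemma}.

\begin{lemma}[Sparse parity lemma; cf.~\cite{BOT02}]\label{lem:hard}
For every $k\geq1$, there is a map $f:\zo^k\to\zo^{16k}$ such that each output bit depends on at most four input bits, and every $\frac14$-tester for the image $\cH_k$ of $f$ makes more than $k/350$ queries.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Let $f$ be as in Lemma~\ref{lem:hard} and let $s=\lceil n/(32k)\rceil$. Define
\[
E(w)=w^r\circ f(w)^s\circ0\cdots0
\qquad\text{and}\qquad
\cP_n=\{E(w):w\in\zo^k\},
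\]
where the zeros pad the string to length $n$. The middle part has length $16ks\geq n/2$. The first two parts fit, since $kr+16ks\leq n/2+17kr\leq n$. Each bit $E(w)_i$ depends only on the bits $w_j$ with $j$ in some set $D_i$ of size at most four. (If $k=0$, take $\cP_n=\{0^n\}$ and $D_i=\emptyset$. Item~2 is then trivial.)

\medskip\noindent\emph{Item 1.}
The tester runs the following check $\lceil2/\eps\rceil$ times and accepts if all runs pass.
\begin{quote}
Query $x_i$ for a uniform $i\in[n]$. For each $j\in D_i$, query a uniform one of the $r$ positions $j,\,k+j,\,\dots,\,(r-1)k+j$, and call the answer $u_j$. Pass if $x_i=E(u)_i$.
\end{quote}
It makes at most $q=5\lceil2/\eps\rceil\leq15/\eps$ queries, and it draws each position just before querying it.

First suppose there is no adversary. Every string $E(w)$ passes. Let $x$ be $\eps$-far from $\cP$. The outcome of the check has the same distribution if we first draw $u_j$ for \emph{all} $j\in[k]$ and then draw $i$. Whichever $u$ is drawn, $E(u)$ belongs to $\cP$, so $\Pr_i[x_i\neq E(u)_i]\geq\eps$. Hence the tester accepts with probability at most $(1-\eps)^{2/\eps}<\frac16$.

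An adversary can change the verdict only if a query hits an overwritten position. There are never more than $qt$ such positions. Conditioned on the past, each query is uniform on a set of at least $r$ positions. So a hit occurs with probability at most $q^2t/r\leq\frac16$, and the total error is at most $\frac13$.

\medskip\noindent\emph{Item 2.}
Given $y\in\zo^{16k}$, consider the $\alpha$-erased string
\[
x={\perp^{kr}}\circ y^s\circ0\cdots0 .
\]
If $y=f(w)$, then $E(w)$ is a completion of $x$. If $y$ is $\frac14$-far from $\cH_k$, then $x$ differs from every $E(w)$ on at least a quarter of the middle part, so all completions are $\frac18$-far from $\cP$. A query to $x$ costs at most one query to $y$. An offline tester for $\cP$ therefore gives a $\frac14$-tester for $\cH_k$ with no more queries, and Lemma~\ref{lem:hard} applies.
\end{proof}

\subsection{Proof of the sparse parity lemma (Lemma~\ref{lem:hard})}\label{sec:lemma}

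\begin{proof}
Let each of the $16k$ bits of $f(w)$ be a linear form $w_a+w_b+w_c+w_d$ over $\mathbb F_2$, with all indices drawn uniformly and independently from $[k]$. A given set of $h$ forms sums to zero only if its $4h$ indices can be matched into pairs of equal indices. The number of matchings is $1\cdot3\cdots(4h-1)\leq(2h)^{2h}$, by the AM--GM inequality, and each one succeeds with probability $k^{-2h}$. Since $\binom{16k}{h}\leq(16ek/h)^h$ and $64e<175$, the probability that some nonempty set of at most $k/350$ forms sums to zero is at most
\[
\sum_{1\leq h\leq k/350}\binom{16k}{h}\Big(\frac{2h}{k}\Big)^{2h}
\leq\sum_{1\leq h\leq k/350}\Big(\frac{64eh}{k}\Big)^{h}
<\sum_{h\geq1}2^{-h}=1 .
\]
So we can fix $f$ such that every set of at most $k/350$ forms is linearly independent. For uniform $w$, the corresponding bits of $f(w)$ are then uniform and independent.

Suppose a $\frac14$-tester for $\cH_k$ makes at most $k/350$ queries. For each setting of its coins, it is a decision tree of depth at most $k/350$. Each leaf is reached with the same probability on $f(w)$, for uniform $w$, as on a uniform $y\in\zo^{16k}$. Thus the tester accepts a uniform $y$ with probability at least $\frac23$.

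On the other hand, by Hoeffding's inequality and a union bound over $w$, the string $y$ fails to be $\frac14$-far from $\cH_k$ with probability at most $2^ke^{-2k}<\frac13$. Thus the tester accepts $y$ with probability less than $\frac13+\frac13$, a contradiction.
\end{proof}

This completes the proof of the query complexity separation.

\begin{remark}
With $r=1$, $t=0$, and constant $\alpha$, Theorem~\ref{thm:query} gives a property that is testable with $O(1/\eps)$ queries in the standard model and needs $\Omega(n)$ queries under offline erasures. Writing $0^{kr}$ for $\perp^{kr}$ in the proof gives the same lower bound for tolerant testing. This strengthens both separations of~\cite{BFLR20} in query complexity. Their property is computable in polynomial time, whereas we choose $f$ by the probabilistic method; a tester can find it by exhaustive search, without queries. The theorem of~\cite{KLR24} makes no claim about running time.
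\end{remark}

\section{Randomness complexity separation}\label{sec:rand}

Lemma~\ref{lem:hard} also gives the second separation of~\cite{KLR24}. To match their statement, we work over the alphabet $[n]$, for $n\geq2$, and name two of its symbols $0$ and $1$. The proof is the same over $\zo$.

\begin{theorem}[Randomness separation]\label{thm:rand}
For every positive integer $\tau=\tau(n)$, there are a property $\cR$ with $\cR_n\subseteq[n]^n$ and an algorithm $\cT$ that, given $\eps\in(0,1)$, is a one-sided error $\eps$-tester for $\cR$ with $O(\tau/\eps)$ queries. Moreover:
\begin{enumerate}
\item For every $\alpha$, the tester $\cT$ is $\alpha$-offline-erasure-resilient. In this model, it can be simulated with $O(\log n)$ random bits and no extra queries.
\item For every $t\leq\eps^2n/(4900\tau)$, the tester $\cT$ is $t$-online-erasure-resilient.
\item If $\tau\leq n/11200$ and $t\geq1$, then every $t$-online-erasure-resilient $\frac18$-tester for $\cR$ uses at least $\tau\log(t+1)$ random bits.
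\end{enumerate}
\end{theorem}

The version in~\cite[Section~4]{KLR24} has the narrower ranges $t\leq(0.01\eps\sqrt n/\tau)^2$ and $\tau\leq0.01\sqrt n/\log n$. For two-sided error, its lower bound is smaller by a factor of $\log\tau$.

\begin{proof}
Set $k=350\tau$ and $s=\lceil n/(32k)\rceil$. If $32k\leq n$, let
\[
\cR_n=\{y^s\circ0\cdots0:\ y\in\cH_k\},
\]
and otherwise let $\cR_n=\{0^n\}$. In both cases $|\cR_n|\leq2^k$. We use the usual Occam's razor test~\cite{BEHW87,GGR98}: $\cT$ queries $q=\lceil6k/\eps\rceil\leq7k/\eps$ independent uniform positions, and accepts if some $z\in\cR_n$ agrees with all nonerased answers. Its error is one-sided in both models.

\medskip\noindent\emph{Items 1 and 2.}
Consider an input that must be rejected, and fix $z\in\cR_n$. At all times, the input disagrees with $z$ in at least $\eps n/2$ nonerased positions. Offline, this follows by completing the input according to $z$. Online, it follows from $qt\leq\eps n/2$. Hence $\cT$ accepts with probability at most $2^k(1-\eps/2)^q\leq(2/e^3)^k<\frac1{10}$.

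To save random bits offline, we subsample as in~\cite{New91,GS10}. Draw a list of $M$ independent query sequences, where $M$ is the least power of two above $10n\ln(n+1)$. For a fixed input that must be rejected, more than a third of them lead to acceptance with probability at most $e^{-M/10}<(n+1)^{-n}$, by Hoeffding's inequality. There are at most $(n+1)^n$ inputs, so one list works for all of them. Choosing a sequence from that list takes $\log M=O(\log n)$ bits.

\medskip\noindent\emph{Item 3.}
Take an online tester whose random seed has $\rho$ bits, and run it against the following adversary from~\cite{KLR24}. Call a seed \emph{alive} if it is consistent with the queries and answers so far. After each query, every alive seed votes for the position it would query next, if any. Among the positions not yet queried, the adversary erases the $t$ with the most votes, breaking ties by index (or all of them, if fewer remain).

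Suppose a query other than the first goes to a new, nonerased position. Then $t$ other positions received at least as many votes, so the number of alive seeds drops by a factor of at least $t+1$. The true seed stays alive. Thus the tester reads at most $1+\rho/\log(t+1)$ distinct nonerased positions.

This adversary depends only on the transcript, so we can simulate it without queries. We obtain a standard $\frac18$-tester for $\cR$ with at most $1+\rho/\log(t+1)$ queries. Running it on $y^s\circ0\cdots0$ gives a $\frac14$-tester for $\cH_k$, as in the proof of Theorem~\ref{thm:query}. By Lemma~\ref{lem:hard}, that tester makes at least $\tau+1$ queries. Therefore $\rho\geq\tau\log(t+1)$.
\end{proof}

\end{document}
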